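\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cone}{Cone}
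\DeclareMathOperator{\conc}{conc}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Subbundles and their general quotients]{Classification of subbundles and their general quotients on the Fargues-Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the subbundles of a given vector bundle on the Fargues-Fontaine curve over an arbitrary perfectoid field, and find for each of them the lowest Harder-Narasimhan polygon that the quotient can have. Both results come from a closed formula for the polygons of the kernel and the cokernel of a general map between any two vector bundles. We extend the formula to the cone of a general morphism between any two perfect complexes. Hong's classification of subbundles is the case where the field is algebraically closed and one asks only whether the kernel vanishes.
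\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}$ $

Let $E$ be a finite extension of $\Q_p$ with residue field $\F_q$, and let $F$ be a perfectoid field over $\F_q$. Fargues and Fontaine \cite{FF} attach to these fields a Dedekind scheme $X=X_{E,F}$, whose vector bundles encode much of $p$-adic Hodge theory and are the basic objects in the work of Fargues-Scholze \cite{FS}. Each vector bundle $\Vcal$ on $X$ is a direct sum of semistable bundles $\Vcal_\mu$ of slopes $\mu\in\Q$. We put $\Vcal^{\geq\mu}=\bigoplus_{\nu\geq\mu}\Vcal_\nu$, and define $\Vcal^{>\mu}$, $\Vcal^{\leq \mu}$ and $\Vcal^{<\mu}$ in the same way.

As in \cite{Hong_sub}, a \emph{subbundle} means any coherent subsheaf of a vector bundle. It is \emph{saturated} if the quotient is torsion free. Our starting point is the following result.

\begin{theorem}[Hong \cite{Hong_sub}]\label{hong}
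Suppose that $F$ is algebraically closed. A vector bundle $\Ecal$ on $X$ is a subbundle of a vector bundle $\Fcal$ if and only if $\rk\Ecal^{\geq\mu}\leq\rk\Fcal^{\geq\mu}$ for all $\mu\in\Q$.
\end{theorem}

A good deal more is known for algebraically closed $F$. Hong \cite{Hong_quot} classified quotient bundles, and hence saturated subbundles. Extensions of two semistable bundles were classified in \cite{BFH}. Hong \cite{Hong_ext} and Chen-Tong \cite{CT} found an inductive criterion for three arbitrary bundles to form a short exact sequence, and Hong \cite{Hong_newton} found one for minuscule modifications. In general these criteria require a search through chains of intermediate polygons, and they do not give a formula for the quotient $\Fcal/\Ecal$.

The hypothesis on $F$ in Theorem \ref{hong} cannot simply be dropped. Without it a bundle is no longer determined by its Harder-Narasimhan (HN) polygon. For instance, the semistable bundles of slope $0$ correspond to the continuous representations of $\Gal(\overline F/F)$ on finite dimensional $E$-vector spaces \cite[Chapter 9]{FF}.

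In this paper we find the form that Theorem \ref{hong} takes over every perfectoid field. We obtain it from a more precise theorem, which computes the polygons of the kernel and the cokernel of a general map $\Ecal\to\Fcal$, whether or not an embedding exists.

\subsection{Overview of the result}\label{overview}$ $

From now on $F$ is arbitrary. Given vector bundles $\Ecal$ and $\Fcal$ on $X$, we set
\[ r_\mu:=\text{the largest rank of a map }\Ecal_\mu\to\Fcal_\mu .\]
For example, $r_0$ is the largest rank of an equivariant map between two Galois representations. These integers turn out to be the only arithmetic information that matters.

\begin{theorem}\label{classification}
The bundle $\Ecal$ is a subbundle of $\Fcal$ if and only if
\begin{equation}\label{rank inequality}
\rk\Ecal^{\geq\mu}\leq\rk\Fcal^{>\mu}+r_\mu\qquad\text{for all }\mu\in\Q.
\end{equation}
It is a saturated subbundle if and only if, in addition, $\deg\Ecal^{\geq\mu}=\deg\Fcal^{>\mu}+\mu r_\mu$ for each $\mu$ at which \eqref{rank inequality} is an equality.
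\end{theorem}

If $F$ is algebraically closed, then $r_\mu=\min(\rk\Ecal_\mu,\rk\Fcal_\mu)$, and we recover Theorem \ref{hong} together with the dual of the main theorem of \cite{Hong_quot}.

To state the main theorem we need a path in the plane. For a function $\varphi$ on $\{0,\dots,r\}$, let $\conc(\varphi)$ be its least concave majorant on $[0,r]$. We regard the HN polygon of a coherent sheaf $\Vcal$ as a concave function on $[0,\rk\Vcal]$ which starts at height $\deg\Vcal_\tors$.

\begin{defn}\label{word}
A \emph{word} $w$ is a finite sequence of letters. Each letter has a rational \emph{slope} and is marked as a \emph{source} or a \emph{target}. We require that the slopes weakly decrease, and that sources precede targets of the same slope. The \emph{path} of $w$ starts at the origin, and takes the step $(1,\mu)$ for each source of slope $\mu$ and the step $-(1,\mu)$ for each target of slope $\mu$.

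Let $k$ be the largest abscissa on the path, and let $k-l$ be the final abscissa. For $0\leq j\leq k$, let $u_j$ be the height at the first visit to the abscissa $j$. For $0\leq j\leq l$, let $v_j$ be the height at the last visit to the abscissa $k-j$. We set
\[ K(w):=\conc(j\mapsto u_j)\quad\text{on }[0,k],\qquad Q(w):=\conc(j\mapsto u_k-v_j)\quad\text{on }[0,l].\]
The \emph{word of the pair} $(\Ecal,\Fcal)$ has $\rk\Ecal_\mu-r_\mu$ sources and $\rk\Fcal_\mu-r_\mu$ targets of each slope $\mu$.
\end{defn}

\begin{theorem}\label{main}
Let $\Ecal$ and $\Fcal$ be vector bundles on $X$, and let $k$, $K$ and $Q$ be attached to their word.
\begin{enumerate}[label=(\arabic*)]
\item A general map $f:\Ecal\to\Fcal$ satisfies $\HN(\ker f)=K$ and $\HN(\coker f)=Q$.
\item Every map $f:\Ecal\to\Fcal$ satisfies $\rk\ker f\geq k$. If equality holds, then $\HN(\ker f)\geq K$ and $\HN(\coker f)\geq Q$.
\end{enumerate}
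\end{theorem}

The term ``general'' is made precise in Definition \ref{general}. General maps exist on $X$ itself, with no extension of $E$ or $F$. Thus, for a polygon $P$, there is an embedding $\Ecal\hookrightarrow\Fcal$ with $\HN(\Fcal/\Ecal)\leq P$ if and only if $k=0$ and $Q\leq P$.

\begin{example}\label{example}
Let $\Ecal=\Ocal(1)\oplus\Ocal(-5)$ and $\Fcal=\Ocal(3)\oplus\Ocal(2)\oplus\Ocal^{\oplus2}$. Then $k=0$ and $(v_0,v_1,v_2)=(0,-4,-9)$, so the general quotient $\Fcal/\Ecal$ is semistable of slope $9/2$. If we replace $\Ocal(-5)$ by $\Ocal(-2)$, then $v_2=-6$ and the general quotient has slopes $4$ and $2$.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.2,yscale=0.33]
\draw[thick] (0,0)--(-1,-3)--(-2,-5)--(-1,-4)--(-3,-4)--(-2,-9);
\node at (0,0) {$\bullet$}; \node[right] at (0,0) {$v_0$};
\node at (-1,-4) {$\bullet$}; \node[right] at (-1,-4) {$v_1$};
\node at (-2,-9) {$\bullet$}; \node[right] at (-2,-9) {$v_2$};
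\draw[dashed] (2,-9)--(3,-5)--(4,0);
\draw[thick] (2,-9)--(4,0);
\node at (2,-9) {$\bullet$}; \node at (3,-5) {$\bullet$}; \node at (4,0) {$\bullet$};
\node[left] at (3,-3.6) {$Q$};
\end{tikzpicture}
\caption{The path and the polygon $Q$ for the first pair in Example \ref{example}.}
\end{figure}

The widest form of the question answered by Theorem \ref{main} asks for the cone of a general morphism between two arbitrary perfect complexes. We settle this in Theorem \ref{complexes}, which gives the polygon of every cohomology sheaf of the cone. It covers general extensions, as well as general effective modifications of any prescribed type at any finite set of points. These formulas concern HN polygons. They do not identify the Galois representations that occur in the kernel and the cokernel, nor do they list the cokernels of special maps.

Let us outline the proof of Theorem \ref{main}. The slope formalism gives the lower bounds. To show that they are attained, we do not count dimensions of diamonds as in \cite{BFH, Hong_sub, Hong_quot}. We instead extend the coefficient field by a large degree $n$, which multiplies all slopes by $n$. Up to a torsion sheaf of degree bounded independently of $n$, each bundle then becomes a sum of line bundles pulled back from $\PP^1$, and there we write down an optimal map with monomial entries. We return to $X$ by specializing a generator of the field extension to an element of $E$. This divides the error by $n$, and the error disappears because the invariants involved are discrete.

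Several ingredients have precedents. Extending coefficients to make slopes integral is a standard device; see \cite{FF, CT}. On $\PP^1$, Lin-Lysek \cite{LL} classified short exact sequences of vector bundles, using the same kind of forced subsheaves and monomial matrices. The statements about $\PP^1$ that we need belong to their circle of ideas, and we give short direct proofs. General maps between polystable bundles on elliptic curves were studied by Ballico-Russo \cite{BR}. The masses of \S\ref{maps} are rank functions in the sense of Chuang-Lazarev \cite{CL}, and our specialization argument follows the truncation method used to extend Sylvester rank functions to polynomial rings \cite{JZ, JL}.

\section{Vector bundles on the Fargues-Fontaine curve}

\subsection{The Fargues-Fontaine curve}$ $

Let $C$ be a completed algebraic closure of $F$. For each $n\geq1$ we choose a totally ramified extension $E_n/E$ of degree $n$. We will use the following properties of $X$.

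\begin{prop}[Fargues-Fontaine {\cite[Chapters 6--9]{FF}}]\label{facts}$ $
\begin{enumerate}[label=(\arabic*)]
\item $X$ is an integral, separated, regular Noetherian scheme of dimension $1$ with $H^0(X,\Ocal)=E$. Its closed points have positive integer degrees, for which principal divisors have degree $0$. The line bundle $\Ocal(1)$ has degree $1$ and an infinite dimensional space of sections.
\item\label{base change} Pullback along $X_{E,C}\to X$ is exact and preserves rank, degree and semistability. The semistable bundles of slope $\mu$ on $X_{E,C}$ are the direct sums of copies of one stable bundle $\Ocal(\mu)$. Tensor products of semistable bundles are semistable.
\item\label{vanishing} If all slopes of a vector bundle $\Vcal$ are positive, then $H^1(X,\Vcal)=0$. In particular, HN filtrations split.
\item The curve $X_n:=X_{E_n,F}$ is $X\otimes_EE_n$. Pullback along $\pi:X_n\to X$ preserves semistability and multiplies degrees by $n$.
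\end{enumerate}
\end{prop}

\begin{remark}
For \ref{vanishing} see \cite[\S9.4]{FF}. Alternatively, \cite[Proposition II.3.4]{FS} gives the vanishing after a finite extension of $F$, and the trace map brings it down to $F$.
\end{remark}

Since $\pi$ is finite \'etale, $\pi_*$ is both left and right adjoint to $\pi^*$. If $\Vcal$ is semistable of slope $\nu$ on $X_n$, it follows that $\pi_*\Vcal$ receives no nonzero map from a semistable bundle of slope $>\nu/n$, and has no nonzero map to one of slope $<\nu/n$. Hence $\pi_*\Vcal$ is semistable of slope $\nu/n$. Consequently $\pi_*$ preserves the degrees of vector bundles, and therefore of all coherent sheaves.

A nonzero section of $\Ocal(1)$ vanishes at a single point of degree $1$, and this point determines the section up to $E^\times$. Two linearly independent sections $t_0,t_1$ therefore have no common zero. They define a morphism $X\to\PP^1_E$ under which $\Ocal(1)$ pulls back to $\Ocal(1)$. Thus \emph{an exact sequence of vector bundles on $\PP^1_E$ yields one on $X$ with the same splitting types.}

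\begin{lemma}\label{sandwich}
Let $\Vcal$ be a semistable bundle of rank $r$ and integer slope $a$, and let $s\geq2$ be an integer. There are injective maps
\[\Ocal(a-s)^{\oplus r}\longrightarrow\Vcal\longrightarrow\Ocal(a+s)^{\oplus r},\]
each of which has a torsion cokernel of degree $rs$.
\end{lemma}

\begin{proof}
Let $y$ be the zero of $t_0$. As $H^1(X,\Vcal(s-a-1))=0$, a basis of the fiber of $\Vcal(s-a)$ at $y$ lifts to global sections. These give the first map. The same argument for $\Vcal^\vee$ gives the dual of the second.
\end{proof}

\subsection{Slope theory for coherent sheaves}$ $

A \emph{polygon} is a concave piecewise linear function $P$ on an interval $[0,r]$. For $\lambda\in\Q$ we put $\ell_\lambda(x,y)=y-\lambda x$, and
\[ \ell_\lambda(P)=P(r)-\lambda r,\qquad h^+_\lambda(P)=\max_x\,(P(x)-\lambda x),\qquad h^-_\lambda(P)=h^+_\lambda(P)-\ell_\lambda(P).\]
We also put
\begin{equation}\label{m formula}
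m_\lambda(P)=h^+_\lambda(P)+h^-_\lambda(P)=P(0)+\int_0^r|P'(x)-\lambda|\,dx .
\end{equation}
Either of the functions $\lambda\mapsto h_\lambda^+(P)$ and $\lambda\mapsto m_\lambda(P)$ determines $P$. Two polygons on the same interval satisfy $P_1\geq P_2$ if and only if $h^+_\lambda(P_1)\geq h^+_\lambda(P_2)$ for all $\lambda$. Since $m_\lambda=2h^+_\lambda-\ell_\lambda$, they also satisfy
\begin{equation}\label{lipschitz}
|m_{n\lambda}(P_1)-n\,m_\lambda(P_2)|\leq3\max|P_1-nP_2|\qquad\text{for all }n\geq 1.
\end{equation}

For a coherent sheaf $\Vcal$, we define these four invariants to be those of $\HN(\Vcal)$. Then $h^+_\lambda(\Vcal)$ is the maximum of $\ell_\lambda=\deg-\lambda\rk$ over the subsheaves of $\Vcal$, and $h^-_\lambda(\Vcal)$ is the maximum of $-\ell_\lambda$ over its quotients. Hence $h^+_\lambda$ does not increase when we pass to a subsheaf, $h^-_\lambda$ does not increase when we pass to a quotient, and both are subadditive in short exact sequences.

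Let $D(X)$ be the bounded derived category of coherent sheaves, which is also the category of perfect complexes. As $X$ is regular of dimension $1$, the groups $\Ext^2$ between coherent sheaves vanish. So each $A\in D(X)$ is isomorphic to $\bigoplus_i\Hcal^i(A)[-i]$. We set $m_\lambda(A)=\sum_im_\lambda(\Hcal^i(A))$. This number is unchanged by pullback to $X_{E,C}$, and \eqref{m formula} gives
\begin{equation}\label{pushforward}
m_\lambda(\pi_*A)=m_{n\lambda}(A)\qquad\text{for }A\in D(X_n).
\end{equation}

\begin{lemma}\label{triangle}
For an exact triangle $A'\to A\to A''\to A'[1]$ we have $m_\lambda(A)\leq m_\lambda(A')+m_\lambda(A'')$.
\end{lemma}

\begin{proof}
Break the long exact sequence into short exact sequences
\begin{gather*}
0\to \Tcal_{i-1}\to\Hcal^i(A')\to \Rcal_i\to0,\qquad 0\to \Rcal_i\to\Hcal^i(A)\to \Scal_i\to0,\\
0\to \Scal_i\to\Hcal^i(A'')\to \Tcal_i\to0.
\end{gather*}
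The second gives $m_\lambda(\Hcal^i(A))\leq m_\lambda(\Rcal_i)+m_\lambda(\Scal_i)$. Using $m_\lambda=2h_\lambda^-+\ell_\lambda=2h_\lambda^+-\ell_\lambda$, we get from the other two
\[ m_\lambda(\Hcal^i(A'))\geq m_\lambda(\Rcal_i)+\ell_\lambda(\Tcal_{i-1}),\qquad m_\lambda(\Hcal^i(A''))\geq m_\lambda(\Scal_i)-\ell_\lambda(\Tcal_i).\]
The terms $\ell_\lambda(\Tcal_i)$ cancel in the sum over $i$.
\end{proof}

\subsection{Families of maps}\label{maps}$ $

\begin{defn}\label{general}
A subset $U$ of an $E$-vector space is \emph{large} if it is nonempty and contains all but finitely many points of each affine line that meets it. A property holds for a \emph{general} element if it holds on a large subset.
\end{defn}

The intersection of two large subsets is large, as one sees by joining a point of one to a point of the other. The preimage of a large subset under a linear surjection is large.

\begin{defn}
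A \emph{mass} is a function $m$ from the isomorphism classes in $D(X)$ to $\frac1e\Z_{\geq0}$, for some integer $e\geq 1$, which is invariant under shifts, additive in direct sums, and subadditive in exact triangles. For a morphism $f$ we put $|f|=m(\Cone f)$. For the mass $m_\lambda$, with $\lambda\in\Q$, we write $|f|_\lambda$.
\end{defn}

By the octahedral axiom, each of $|g|$, $|h|$ and $|gh|$ is at most the sum of the other two. It follows that a block triangular morphism with diagonal blocks $g$ and $h$ satisfies
\begin{equation}\label{triangular}
\left|\begin{pmatrix}g&x\\0&h\end{pmatrix}\right|=\left|\begin{pmatrix}1&0\\0&h\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}g&0\\0&1\end{pmatrix}\right|\leq|g|+|h|.
\end{equation}

In the rest of this subsection we fix $A,B\in D(X)$.

\begin{lemma}\label{specialization}
Let $m$ be a mass and let $f(t)\in\Hom(A,B)[t]$. For a nonconstant monic polynomial $P\in E[t]$, write $f_P:A\otimes_EE[t]/(P)\to B\otimes_EE[t]/(P)$ for the induced morphism. Then
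\[|f(c)|\leq|f_P|/\deg P\qquad\text{for all but finitely many }c\in E.\]
\end{lemma}

\begin{proof}
Let $d$ bound the degree of $f(t)$, and let $\Phi_N:A\otimes E[t]_{<N}\to B\otimes E[t]_{<N+d}$ be multiplication by $f(t)$. If $R$ is monic of degree $N$, then $f_R$ is $\Phi_N$ followed by reduction modulo $R$, and the cone of this reduction is $B^{\oplus d}[1]$. So $|f_R|$ differs from $|\Phi_N|$ by at most $d\,m(B)$.

We apply this with $N=j\deg P$, first to $R=P^j$ and then to $R=\prod_{i=1}^N(t-c_i)$ with distinct $c_i\in E$. In the first case $f_R$ is block triangular with $j$ diagonal blocks $f_P$. In the second case $f_R\simeq\bigoplus_if(c_i)$. By \eqref{triangular} we obtain
\[\frac1N\sum_{i=1}^N|f(c_i)|\leq\frac{|f_P|}{\deg P}+\frac{2d\,m(B)}N .\]
As $m$ takes discrete values, there is $\varepsilon>0$ such that each of its values above $|f_P|/\deg P$ exceeds this number by at least $\varepsilon$. If infinitely many $|f(c)|$ were such values, the last inequality would fail for large $j$.
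\end{proof}

\begin{defn}
A morphism $f\in\Hom(A,B)$ is \emph{minimal} if it minimizes $|f|_\lambda$ for all $\lambda\in\Q$ at once.
\end{defn}

\begin{prop}\label{minimal}
For each mass, the morphisms which minimize $|f|$ form a large subset of $\Hom(A,B)$. The minimal morphisms also form a large subset.
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{specialization} with $f(t)=f+tg$ and $P=t$. Let $U_\lambda$ be the resulting large subset for $m_\lambda$. For $f\in U_0$, both the rank and the mass $m_0$ of the sheaf $\bigoplus_i\Hcal^i(\Cone f)$ are bounded. Only finitely many polygons with integer vertices satisfy such bounds, so only finitely many functions $\lambda\mapsto|f|_\lambda$ arise from $U_0$. Choose a finite set $\Lambda\subset \Q$ which contains $0$ and distinguishes these functions. All members of the large set $U=\bigcap_{\lambda\in\Lambda}U_\lambda$ then have the same function. As $U$ meets every $U_\lambda$, it is exactly the set of minimal morphisms.
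\end{proof}

\begin{prop}\label{descent}
Let $H\subset\Hom(A,B)$ be an $E$-subspace, let $\lambda\in\Q$, and let $M$ and $M'$ be real numbers. Suppose that for infinitely many $n$ there is a morphism
\[g\in H\otimes_EE_n\subset\Hom(\pi^*A,\pi^*B)\qquad\text{with}\qquad|g|_{n\lambda}\leq nM+M'.\]
Then some $f\in H$ satisfies $|f|_\lambda\leq M$.
\end{prop}

\begin{proof}
Write $E_n=E[t]/(P)$ and lift $g$ to $f(t)\in H[t]$. Then $\pi_*g=f_P$, so $|f_P|_\lambda=|g|_{n\lambda}$ by \eqref{pushforward}. By Lemma \ref{specialization}, the minimum of $|f|_\lambda$ on $H$ is at most $M+M'/n$. This minimum is attained, since $m_\lambda$ takes discrete values. Now let $n$ tend to infinity.
\end{proof}

\section{Classification of subbundles}

\subsection{The main theorem and primary reductions}$ $

In this section we prove Theorems \ref{main} and \ref{classification}. We fix vector bundles $\Ecal$ and $\Fcal$ with splittings of their HN filtrations. We write $w$ for their word, and use the notation of Definition \ref{word}.

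A \emph{block} in a word is a string of consecutive letters, and its \emph{displacement} is the sum of the corresponding steps. We call it a \emph{left block} if each initial segment has at least as many targets as sources.

\begin{lemma}\label{left block}
In a left block, the sources can be matched injectively with earlier targets, which have strictly larger slopes. Consequently:
\begin{enumerate}[label=(\arabic*)]
\item if all slopes in the block are at least $\lambda$, then $\ell_\lambda\leq0$ on its displacement;
\item if the block is nonempty with equally many sources and targets, its displacement is $(0,-d)$ with $d>0$.
\end{enumerate}
Moreover, for $1\leq j\leq k$, the letter with which the path first reaches the abscissa $j$ is a source of slope at least $u_j-u_{j-1}$.
\end{lemma}

\begin{proof}
Match each source in turn with any unused earlier target. A matched pair contributes a negative amount to $\ell_\lambda$, and an unmatched target of slope $\mu$ contributes $\lambda-\mu$. This gives (1) and (2). Between the first visits to $j-1$ and $j$ we read a possibly empty left block with equally many sources and targets, followed by one source. So the last claim follows from (2).
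\end{proof}

For $\mu\in\Q$, let $\delta_\mu$ be the point that the path reaches after all letters of slope $>\mu$ and all sources of slope $\mu$. Explicitly,
\begin{equation}\label{delta}
\delta_\mu=\big(\rk\Ecal^{\geq\mu}-\rk\Fcal^{>\mu}-r_\mu,\ \deg\Ecal^{\geq\mu}-\deg\Fcal^{>\mu}-\mu r_\mu\big).
\end{equation}

\begin{prop}
Theorem \ref{main} implies Theorem \ref{classification}.
\end{prop}

\begin{proof}
Apart from the start, each visit of the path to the abscissa $k$ comes right after the last source of some slope $\mu$, and so takes place at $\delta_\mu$. Hence \eqref{rank inequality} says that $k=0$. By Theorem \ref{main}, this is equivalent to the existence of an injective map.

Suppose that $k=0$. By Theorem \ref{main}, the least degree of $(\Fcal/\Ecal)_\tors$ over all embeddings is $Q(0)=-v_0$. By Lemma \ref{left block}, every return of the path to the abscissa $0$ has negative height. Thus $v_0=0$ if and only if each $\delta_\mu$ of abscissa $0$ has height $0$, which is the stated condition.
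\end{proof}

We will treat cokernels by duality. The \emph{dual word} $w^\vee$ is obtained by reversing $w$, negating the slopes, and exchanging sources with targets. It is the word of $(\Fcal^\vee,\Ecal^\vee)$. If the path of $w$ has the points $(x_i,y_i)$ for $0\leq i\leq N$, then the path of $w^\vee$ has the points $(x_{N-i}-x_N,\,y_N-y_{N-i})$. Its largest abscissa is therefore $l$, and
\begin{equation}\label{dual word}
K(w^\vee)=\conc(j\mapsto v_l-v_{l-j}),\qquad h^+_{-\lambda}(K(w^\vee))=h^-_\lambda(Q(w)).
\end{equation}

\begin{prop}\label{lower bound}
For every map $f:\Ecal\to\Fcal$ and every $\lambda\in\Q$ we have
\[h^+_\lambda(\ker f)\geq\max_{\mu>\lambda}\ell_\lambda(\delta_\mu)\geq h^+_\lambda(K)\qquad\text{and}\qquad h^-_\lambda(\coker f)\geq h^-_\lambda(Q).\]
\end{prop}

\begin{proof}
Let $\mu>\lambda$, and let $f_\mu:\Ecal_\mu\to\Fcal_\mu$ be the component of $f$. Its image is semistable of slope $\mu$ and has rank at most $r_\mu$. As $f$ respects the HN filtrations, it sends $\Ecal^{\geq\mu}$ into $\Gcal=\Fcal^{>\mu}\oplus\im f_\mu$. All slopes of $\Gcal$ exceed $\lambda$, so
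\[\ell_\lambda(f(\Ecal^{\geq\mu}))\leq h^+_\lambda(\Gcal)=\ell_\lambda(\Gcal)\leq\ell_\lambda(\Fcal^{>\mu})+r_\mu(\mu-\lambda).\]
Hence $\ell_\lambda(\Ecal^{\geq\mu}\cap\ker f)\geq\ell_\lambda(\delta_\mu)$, which proves the first inequality.

Let $j$ be the least index which maximizes $u_j-\lambda j$. The maximum is $h^+_\lambda(K)$. If $j=0$, the second inequality holds because $\delta_\mu=0$ for large $\mu$. Otherwise $u_j-u_{j-1}>\lambda$, so by Lemma \ref{left block} the path first reaches $(j,u_j)$ with a source of some slope $\mu>\lambda$. From there it proceeds to $\delta_\mu$ by steps $(1,\mu)$, whence $\ell_\lambda(\delta_\mu)\geq u_j-\lambda j$.

Finally, $h^-_\lambda(\coker f)=h^+_{-\lambda}(\ker f^\vee)$. The last inequality thus follows from \eqref{dual word} and the first two inequalities for $f^\vee$.
\end{proof}

\subsection{Formulation of the key inequality}$ $

What remains of Theorem \ref{main} can be expressed by one inequality for each $\lambda$.

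\begin{prop}\label{key}
For each $\lambda\in\Q$ there is a map $f:\Ecal\to\Fcal$ with $|f|_\lambda\leq m_\lambda(K)+m_\lambda(Q)$.
\end{prop}

\begin{prop}
Proposition \ref{key} implies Theorem \ref{main}.
\end{prop}

\begin{proof}
Both $\ell_\lambda(\coker f)-\ell_\lambda(\ker f)$ and $\ell_\lambda(Q)-\ell_\lambda(K)$ are equal to $\ell_\lambda(\Fcal)-\ell_\lambda(\Ecal)$. Therefore
\[|f|_\lambda-m_\lambda(K)-m_\lambda(Q)=2\big(h^+_\lambda(\ker f)-h^+_\lambda(K)\big)+2\big(h^-_\lambda(\coker f)-h^-_\lambda(Q)\big).\]
The two terms on the right are nonnegative by Proposition \ref{lower bound}. If $f$ is minimal, Proposition \ref{key} forces them to vanish for all $\lambda$. The first term then gives $\HN(\ker f)=K$. It follows that $\ell_\lambda(\coker f)=\ell_\lambda(Q)$, and so the second term gives $\HN(\coker f)=Q$. With Proposition \ref{minimal} this proves (1).

For arbitrary $f$, letting $\lambda\to-\infty$ in Proposition \ref{lower bound} shows that $\rk\ker f\geq k$. If equality holds, the same proposition gives $\HN(\ker f)\geq K$. In particular $\deg\ker f\geq u_k$, so that $\ell_\lambda(\coker f)\geq\ell_\lambda(Q)$. Adding the inequality for $h^-_\lambda$, we find $h^+_\lambda(\coker f)\geq h^+_\lambda(Q)$ for all $\lambda$. This proves (2).
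\end{proof}

\subsection{Reduction on common slopes}$ $

For each $\mu$ we choose a map $g_\mu:\Ecal_\mu\to\Fcal_\mu$ of rank $r_\mu$. Its kernel $\Ecal'_\mu$, its image $\Ical_\mu$ and its cokernel $\Fcal'_\mu$ are semistable bundles of slope $\mu$, possibly zero. We write $g$, $\Ecal'$, $\Ical$ and $\Fcal'$ for the direct sums over $\mu$. The sources of $w$ list the slopes of $\Ecal'$, and the targets list those of $\Fcal'$. Put
\[H:=\bigoplus_{\mu<\nu}\Hom(\Ecal'_\mu,\Fcal'_\nu)\subset\Hom(\Ecal',\Fcal').\]

\begin{prop}\label{common slopes}
For every $\psi\in H$ and $\lambda\in\Q$ there is a map $f:\Ecal\to\Fcal$ with $|f|_\lambda\leq|\psi|_\lambda$.
\end{prop}

\begin{proof}
For $\mu<\nu$, the groups $\Ext^1(\Ecal'_\mu,\Ical_\nu)$ and $\Ext^1(\Ical_\mu,\Fcal_\nu)$ vanish by Proposition \ref{facts}. Hence $\psi$ lifts to a map $\Ecal'\to\Fcal$, which extends to a map $\tilde\psi:\Ecal\to\Fcal$. We claim that $f=g+t\tilde\psi$ works for some $t\in E^\times$.

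We may compute $|f|_\lambda$ on $X_{E,C}$. There the semistable bundles of a given slope form a semisimple category. So we can write $\Ecal=\Ecal'\oplus\Ical$ and $\Fcal=\Fcal'\oplus\Ical$ in such a way that
\[ g=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\tilde\psi=\begin{pmatrix}\psi&b\\c&d\end{pmatrix},\qquad g+t\tilde\psi=\begin{pmatrix}\psi&tb\\c&1+td\end{pmatrix}\begin{pmatrix}t&0\\0&1\end{pmatrix}.\]
The last matrix is invertible for $t\neq0$. The matrix before it is polynomial in $t$, and its value at $t=0$ has the same cone as $\psi$. The claim now follows from Lemma \ref{specialization} on $X_{E,C}$ with $P=t$.
\end{proof}

\subsection{Construction of maps between split bundles}$ $

We first construct the maps that will account for the individual segments of $K$.

\begin{lemma}\label{monomial}
Let $a_1,\dots,a_r\geq0$ and $b_1,\dots,b_{r'}>0$ be integers with $\sum a_i=\sum b_j=d$. Divide $\{1,\dots,d\}$ into consecutive intervals $I_i$ of sizes $a_i$, and also into consecutive intervals $J_j$ of sizes $b_j$. Suppose that $a_i\leq b_j$ whenever $I_i$ meets $J_j$. Then on $\PP^1_E$ there is an exact sequence
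\[0\longrightarrow\Ocal^{\oplus(r-r')}\longrightarrow\bigoplus_i\Ocal(a_i)\stackrel f\longrightarrow\bigoplus_j\Ocal(b_j)\longrightarrow0\]
in which the entry $f_{ji}$ is zero unless $I_i$ meets $J_j$.
\end{lemma}

\begin{proof}
We identify $H^0(\Ocal(a))$ with the polynomials in $z$ of degree at most $a$. The monomials of $\bigoplus_jH^0(\Ocal(b_j-1))$ form a basis $e_1,\dots,e_d$, where $z^s$ in the $j$-th summand has index $\min J_j+s$.

No $I_i$ meets three of the $J_j$, as it would then strictly contain one of them. If $I_i$ is nonempty and lies in $J_j$, we set $f_{ji}=z^{\min I_i-\min J_j}$ and call the elements of $I_i$ \emph{inner}. If $I_i$ meets both $J_j$ and $J_{j+1}$, we set $f_{ji}=z^{b_j-a_i}$ and $f_{j+1,i}=1$. In this case we call the elements of $I_i\cap J_j$ \emph{early} and those of $I_i\cap J_{j+1}$ \emph{late}. All other entries are zero.

Let $W$ be the image of $H^0(f(-1))$. It contains $e_\nu$ for each inner $\nu$. If $I_i$ meets $J_j$ and $J_{j+1}$, then $W$ contains
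\[e_\nu+e_{\nu+a_i}\qquad\text{for }\max J_j-a_i<\nu\leq\max J_j .\]
For an early $\nu\in I_i$, the index $\nu+a_i$ lies in $J_{j+1}\setminus I_i$, so it is inner or early. By descending induction, $W$ contains $e_\nu$ for all early $\nu$. For a late $\nu\in I_i$, the index $\nu-a_i$ lies in the displayed range and in $J_j\setminus I_i$, so it is inner or late. By ascending induction, $W$ contains $e_\nu$ for all late $\nu$. Thus $H^0(f(-1))$ is a surjection between spaces of dimension $d$, hence a bijection.

The source and the target of $f(-1)$ have no $H^1$. So the cone of $f(-1)$ has no cohomology, and neither do its summands $(\ker f)(-1)[1]$ and $(\coker f)(-1)$. This means that $\ker f$ and $\coker f$ are trivial vector bundles. Since all $b_j$ are positive, the cokernel must be zero.
\end{proof}

\begin{prop}\label{model}
Let $w'$ be a word with $N$ letters whose slopes lie in $N!\,\Z$. There is a map
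\[f:\bigoplus_{\text{sources}}\Ocal(\text{slope})\longrightarrow\bigoplus_{\text{targets}}\Ocal(\text{slope})\]
on $X$ with $\HN(\ker f)=K(w')$ and $\HN(\coker f)=Q(w')$, all of whose nonzero entries go from a source to a target of strictly larger slope.
\end{prop}

\begin{proof}
In this proof $k$, $u_j$ and $v_j$ refer to $w'$. We cut $w'$ into three blocks at the first and the last visit to the abscissa $k$, and take $f$ to be the direct sum of one map for each block.

We cut the first block further, at the first visits to the abscissas of the vertices of $K(w')$. Consider the piece between consecutive vertices with abscissas $i<j$. The slope $c=(u_j-u_i)/(j-i)$ is an integer. By Lemma \ref{left block}, the last letter of the piece is a source of slope at least $u_j-u_{j-1}\geq c$. So the sources of the piece, in order, have slopes $c+a_1,\dots,c+a_r$ with $a_\alpha\geq0$, and its targets have slopes $c+b_1,\dots,c+b_{r'}$ with $b_\beta>0$. The function $\ell_c$ vanishes on the displacement of the piece, which means that $\sum a_\alpha=\sum b_\beta$.

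Any initial segment of the piece consists of a part that leads to a first visit $(j',u_{j'})$, followed by a left block. The point $(j',u_{j'})$ lies on or below $K(w')$. By Lemma \ref{left block}, we conclude that $\ell_c\leq0$ on the displacement of every initial segment. Thus, if the $\alpha$-th source precedes the $\beta$-th target, then
\[a_1+\dots+a_\alpha\leq b_1+\dots+b_{\beta-1},\]
so that the intervals $I_\alpha$ and $J_\beta$ of Lemma \ref{monomial} are disjoint. Hence these intervals meet only if the target comes first, in which case $a_\alpha<b_\beta$. We pull back the sequence of Lemma \ref{monomial} to $X$ and twist it by $\Ocal(c)$. This gives a surjective map for the piece, with kernel $\Ocal(c)^{\oplus(j-i)}$ and with entries as required. The sum over all pieces is a surjective map whose kernel has polygon $K(w')$.

The second block is a left block with equally many sources and targets. We match them as in Lemma \ref{left block} and choose a nonzero map for each pair. The resulting map is injective, with a torsion cokernel of degree $u_k-v_0$.

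The third block is dual to the first block of $w'^\vee$. We take the dual of the map constructed above for that block. It is injective, and by \eqref{dual word} its cokernel is a vector bundle with polygon $\conc(j\mapsto v_0-v_j)$. Adding the torsion from the second block, we obtain $Q(w')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $N$ be the length of $w$, and put $s=2\cdot N!$ and $M=m_\lambda(K)+m_\lambda(Q)$. There are infinitely many $n$ such that $n\mu\in N!\,\Z$ for each slope $\mu$ of $w$, and $n|\mu-\nu|>2s$ for any two distinct slopes. For such $n$, we change the slope $\mu$ of each source to $n\mu+s$ and the slope $\nu$ of each target to $n\nu-s$. Keeping the letters in the same order, we get a word $w_n$.

The heights on the path of $w_n$ differ from $n$ times those for $w$ by at most $sN$. Let $f_n$ be the map on $X_n$ given by Proposition \ref{model} for $w_n$. By \eqref{lipschitz} we have
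\[|f_n|_{n\lambda}=m_{n\lambda}(K(w_n))+m_{n\lambda}(Q(w_n))\leq nM+9sN.\]
Lemma \ref{sandwich} on $X_n$ gives injective maps
\[\pi^*\Ecal'_\mu\to\Ocal(n\mu+s)^{\oplus\rk\Ecal'_\mu}\qquad\text{and}\qquad\Ocal(n\nu-s)^{\oplus\rk\Fcal'_\nu}\to\pi^*\Fcal'_\nu,\]
whose cokernels are torsion of total degree $sN$. Composing $f_n$ with them, we obtain a map $\psi_n:\pi^*\Ecal'\to\pi^*\Fcal'$ with $|\psi_n|_{n\lambda}\leq nM+10sN$. The condition on the entries of $f_n$ ensures that $\psi_n\in H\otimes_EE_n$. By Proposition \ref{descent}, some $\psi\in H$ has $|\psi|_\lambda\leq M$. We conclude by Proposition \ref{common slopes}.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{classification}.

\subsection{Two consequences}$ $

Applying Theorem \ref{classification} to $(\Fcal^\vee,\Ecal^\vee)$, we extend the main theorem of \cite{Hong_quot} to every perfectoid field.

\begin{cor}
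The bundle $\Fcal$ is a quotient of $\Ecal$ if and only if for all $\mu\in\Q$ we have $\rk\Fcal^{\leq\mu}\leq\rk\Ecal^{<\mu}+r_\mu$, with equality only when $\deg\Fcal^{\leq\mu}=\deg\Ecal^{<\mu}+\mu r_\mu$.
\end{cor}

The next statement uses the polygon of the kernel, and not only its rank.

\begin{cor}\label{BC}
Let $\lambda\in\Q$. There is a map $\Ecal\to\Fcal$ whose kernel has no slope greater than $\lambda$ if and only if $\ell_\lambda(\delta_\mu)\leq0$ for all $\mu>\lambda$.

In particular, suppose that $F$ is algebraically closed and that all slopes of $\Ecal$ and $\Fcal$ are nonnegative. Then some map $\Ecal\to\Fcal$ is injective on global sections if and only if, in the lexicographic order,
\[(\deg\Ecal^{\geq\mu},\rk\Ecal^{\geq\mu})\leq(\deg\Fcal^{\geq\mu},\rk\Fcal^{\geq\mu})\qquad\text{for all }\mu\in\Q.\]
\end{cor}

\begin{proof}
By Proposition \ref{lower bound} and Theorem \ref{main}, the least value of $h^+_\lambda(\ker f)$ is $\max_{\mu>\lambda}\ell_\lambda(\delta_\mu)$. This gives the first claim. For the second, take $\lambda=-1/(\rk\Ecal+\rk\Fcal+1)$. Then $H^0(\ker f)=0$ if and only if $\ker f$ has no slope greater than $\lambda$. As $r_\mu=\min(\rk\Ecal_\mu,\rk\Fcal_\mu)$, the points $\delta_\mu$ with $\mu>\lambda$ are exactly the points
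\[(x,y)=(\rk\Ecal^{\geq\nu}-\rk\Fcal^{\geq\nu},\ \deg\Ecal^{\geq\nu}-\deg\Fcal^{\geq\nu}),\qquad\nu\in\Q.\]
Since $|\lambda x|<1$, we have $y-\lambda x\leq0$ if and only if $(y,x)\leq(0,0)$ lexicographically.
\end{proof}

\begin{remark}
For $E=\Q_p$, Le Bras's description \cite{LB} of Banach-Colmez spaces turns the second claim into a criterion for the Banach-Colmez space of $\Ecal$ to embed in that of $\Fcal$.
\end{remark}

\section{General morphisms of perfect complexes}

\subsection{Statement of the result}$ $

The torsion of a coherent sheaf $\Vcal$ has the form $\bigoplus_{i\geq1}\Ocal_{\Delta_i}$ for unique effective divisors $\Delta_1\geq\Delta_2\geq\cdots$, almost all zero. We put
\[\tau_\Vcal(j):=\deg\Delta_1+\dots+\deg\Delta_j.\]
The multiplicities of a closed point $x$ in the $\Delta_i$ form a partition, the \emph{type} at $x$. We write $\alpha'$ for the conjugate of a partition $\alpha$. For torsion sheaves $\Scal$ and $\Tcal$, we define a torsion sheaf $\Scal\ominus\Tcal$ as follows. If $\Scal$ and $\Tcal$ have types $\alpha$ and $\beta$ at $x$, then the conjugate of the type of $\Scal\ominus\Tcal$ at $x$ consists of the positive numbers among the $\alpha'_i-\beta'_i$, arranged in decreasing order.

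\begin{theorem}\label{complexes}$ $
\begin{enumerate}[label=(\arabic*)]
\item\label{part ext} Let $\Dcal$ and $\Gcal$ be coherent sheaves, and put $r=\rk\Dcal$. For a general class in $\Ext^1(\Gcal,\Dcal)=\Hom(\Gcal[-1],\Dcal)$, and indeed for every minimal class, the middle term of the extension has polygon $\conc(\varphi)$, where
\[\varphi(j)=\begin{cases}\HN(\Dcal)(j)+\deg\Gcal_\tors-\tau_\Gcal(r-j)&\text{if }0\leq j\leq r,\\ \deg\Dcal+\HN(\Gcal)(j-r)&\text{if }r\leq j\leq r+\rk\Gcal.\end{cases}\]
\item\label{part coh} Let $\Ecal$ and $\Fcal$ be vector bundles with $k$, $K$ and $Q$ as in Theorem \ref{main}. Let $\Scal$ and $\Tcal$ be torsion sheaves, and put $\Rcal=\Tcal\ominus\Scal$. A general map $f:\Ecal\oplus\Scal\to\Fcal\oplus\Tcal$ satisfies $(\ker f)_\tors\simeq\Scal\ominus\Tcal$ and
\begin{align*}
\HN(\ker f)&=\deg(\Scal\ominus\Tcal)+\conc\big(j\mapsto K(j)-\tau_\Rcal(j)\big),\\
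\HN(\coker f)&=Q+\deg\Rcal-\tau_\Rcal(k).
\end{align*}
\item\label{part cone} Let $A,B\in D(X)$. For a general $f:A\to B$, each map $\Hcal^i(f)$ satisfies the formulas in \ref{part coh}, and the polygon of $\Hcal^i(\Cone f)$ is given by \ref{part ext} with $\Dcal=\coker\Hcal^i(f)$ and $\Gcal=\ker\Hcal^{i+1}(f)$.
\end{enumerate}
\end{theorem}

Part \ref{part coh} supplies all the invariants of $\Dcal$ and $\Gcal$ that enter part \ref{part ext}. So part \ref{part cone} is an explicit formula in terms of $A$ and $B$.

\subsection{General extensions}$ $

We need two more constructions with split bundles. The second uses the classical induction for majorization, familiar from Horn's theorem on the diagonals of Hermitian matrices.

\begin{lemma}\label{two models}$ $
\begin{enumerate}[label=(\arabic*)]
\item\label{hankel} Let $a_i\leq0\leq b_j$ be finitely many integers with $\sum a_i+\sum b_j=0$. Some extension of $\bigoplus\Ocal(b_j)$ by $\bigoplus\Ocal(a_i)$ on $X$ is a trivial bundle.
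\item\label{flag} Let $a_1\geq\dots\geq a_r$ and $b_1\geq\dots\geq b_r$ be integers with $\sum_{i\leq j}a_i\leq\sum_{i\leq j}b_i$ for all $j$, and with equality for $j=r$. Then $\bigoplus\Ocal(a_i)$ has a filtration whose graded pieces are the $\Ocal(b_i)$ in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove \ref{hankel} on $\PP^1_E$. By Serre duality, a class in $\Ext^1(\Ocal(b_j),\Ocal(a_i))$ is a linear form $e$ on $H^0(\Ocal(b_j-a_i-2))$. The connecting map
\[H^0(\Ocal(b_j-1))\longrightarrow H^1(\Ocal(a_i-1))=H^0(\Ocal(-a_i-1))^*\]
has the matrix $(e(z^{\alpha+\beta}))_{\alpha,\beta}$, which is an arbitrary Hankel matrix. When we cut the antidiagonal permutation matrix of size $\sum b_j$ into blocks of sizes $(-a_i)\times b_j$, every block is a Hankel matrix. So some extension $\Mcal$ has a bijective total connecting map. Then $\Mcal(-1)$ has no cohomology, and $\Mcal$ is trivial.

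We prove \ref{flag} by induction, the case $r=1$ being clear. As $b_1\geq a_1\geq b_r$, there is an index $i$ with $b_i\geq a_1\geq b_{i+1}$. Replace the two terms $b_i,b_{i+1}$ by the single term $c=b_i+b_{i+1}-a_1$, which lies between them. The new sequence and $(a_2,\dots,a_r)$ satisfy the hypothesis. Indeed, $a_2+\dots+a_{j+1}$ is at most $ja_1\leq b_1+\dots+b_j$ if $j<i$, and at most $b_1+\dots+b_{j+1}-a_1$ if $j\geq i$. Take the resulting filtration of $\Ocal(a_2)\oplus\dots\oplus\Ocal(a_r)$, and insert the summand $\Ocal(a_1)$ at the step with graded piece $\Ocal(c)$. It remains to note that
\[(t_0^{b_i-a_1},t_1^{b_i-c}):\Ocal(a_1)\oplus\Ocal(c)\longrightarrow\Ocal(b_i)\]
is surjective with kernel $\Ocal(b_{i+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexes}\ref{part ext}]
We first show that every extension $\Mcal$ satisfies $\HN(\Mcal)\geq\conc(\varphi)$. Let $j$ be the abscissa of a vertex of $\HN(\Dcal)$, endpoints included. Let $\Dcal_j\subset\Dcal$ be the corresponding subsheaf, so that $\Dcal/\Dcal_j$ is a vector bundle of rank $r-j$. Let $\Mcal'\subset\Mcal/\Dcal_j$ be the preimage of $\Gcal_\tors$. The cokernel of $\Dcal/\Dcal_j\hookrightarrow\Mcal'/\Mcal'_\tors$ is a quotient of $\Gcal_\tors$ that is locally generated by $r-j$ elements, so its degree is at most $\tau_\Gcal(r-j)$. Hence the preimage of $\Mcal'_\tors$ in $\Mcal$ has rank $j$ and degree at least $\varphi(j)$. If $j-r$ is the abscissa of a vertex of $\HN(\Gcal)$, the preimage of the corresponding subsheaf of $\Gcal$ has rank $j$ and degree $\varphi(j)$. Between consecutive values of $j$ of these two kinds, $\varphi$ is convex. This proves the bound.

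The two polygons have the same right endpoint, so $m_\lambda(\Mcal)\geq m_\lambda(\conc(\varphi))$. It now suffices to find, for each $\lambda$, an extension with $m_\lambda(\Mcal)\leq m_\lambda(\conc(\varphi))$.

Suppose first that $\Dcal$ is a vector bundle and that $\Gcal$ is either a vector bundle or a torsion sheaf. Put $N=r+\rk\Gcal$ and $s=2\cdot N!$. Let $n$ be a multiple of $N!$ such that $n\mu\in N!\,\Z$ for all slopes $\mu$ of $\Dcal$ and $\Gcal$. Lemma \ref{sandwich} on $X_n$ gives an injection $\Dcal_n=\bigoplus\Ocal(a_i)\to\pi^*\Dcal$, where $a_1\geq a_2\geq\cdots$ are the slopes of $\pi^*\Dcal$ decreased by $s$. If $\Gcal$ is a vector bundle, it also gives $\pi^*\Gcal\to\Gcal_n=\bigoplus\Ocal(b_j)$, where $b_1\geq b_2\geq\cdots$ are the slopes of $\pi^*\Gcal$ increased by $s$. If $\Gcal$ is torsion, we put $\Gcal_n=\pi^*\Gcal$.

The function $\varphi_n$ of the pair $(\Dcal_n,\Gcal_n)$ is within $sN$ of $n\varphi$, and $\conc(\varphi_n)$ has integer slopes. We will construct an extension of $\Gcal_n$ by $\Dcal_n$ with polygon $\conc(\varphi_n)$. By \eqref{lipschitz}, the composite
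\[e:\pi^*\Gcal[-1]\to\Gcal_n[-1]\to\Dcal_n\to\pi^*\Dcal\]
then has $|e|_{n\lambda}\leq n\,m_\lambda(\conc(\varphi))+4sN$, and Proposition \ref{descent} gives what we need.

We cut the sequence of increments of $\varphi_n$ at the vertices of $\conc(\varphi_n)$. It is enough to construct a semistable extension for each piece and take the direct sum. After a twist, we may assume that the increments in the piece have sum $0$ and nonpositive partial sums.

If $\Gcal$ is a vector bundle, the increments are the $a_i$ followed by the $b_j$. The first increment in the piece is nonpositive and the last is nonnegative. So $a_i\leq0\leq b_j$ throughout the piece, and Lemma \ref{two models}\ref{hankel} applies.

If $\Gcal$ is torsion, write $\Gcal_n=\bigoplus\Ocal_{\Delta_i}$ with $\Delta_1\geq\Delta_2\geq\cdots$. We put the summands with $i>r$ into the extension as direct summands; they account for $\varphi_n(0)$. The increments are $a_i-b_i$, where now $b_i:=-\deg\Delta_{r+1-i}$. Let $\Vcal$ be the sum of the $\Ocal(a_i)$ over the piece. By Lemma \ref{two models}\ref{flag}, it has a filtration with graded pieces $\Ocal(b_i)$. At each point $x$ of $\Delta_1$ choose a basis $(e_i)$ of the stalk $\Vcal_x$ adapted to this filtration, with $e_i$ corresponding to $\Ocal(b_i)$. Enlarging these stalks to $\bigoplus_i\Ocal(\Delta_{r+1-i})_x\,e_i$, we obtain a vector bundle $\Vcal^+\supset\Vcal$ with $\Vcal^+/\Vcal\simeq\bigoplus_i\Ocal_{\Delta_{r+1-i}}$. It is filtered by line bundles of degree $0$, and so is semistable. This proves the statement in the two special cases.

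In general, we may split off $\Dcal_\tors$, which only raises $\varphi$ by a constant. The torsion case gives an extension $\Dcal^+$ of $\Gcal_\tors$ by $\Dcal$ with polygon $\conc(\varphi|_{\{0,\dots,r\}})$. We split off the torsion of $\Dcal^+$ and apply the vector bundle case. This gives an extension $\Mcal$ of $\Gcal/\Gcal_\tors$ by $\Dcal^+$ with polygon $\conc(\varphi)$. An extension of a vector bundle by a torsion sheaf splits, so $\Mcal/\Dcal\simeq\Gcal$ as required.
\end{proof}

\begin{cor}\label{modification}
Let $\Vcal$ be a vector bundle of rank $k$ and let $\Rcal$ be a torsion sheaf. Every minimal map $g:\Vcal\to\Rcal$ satisfies
\[\HN(\ker g)=\conc\big(j\mapsto\HN(\Vcal)(j)-\tau_\Rcal(j)\big)\qquad\text{and}\qquad\deg\coker g=\deg\Rcal-\tau_\Rcal(k).\]
\end{cor}

\begin{proof}
Derived duality exchanges $m_\lambda$ with $m_{-\lambda}$ and takes a torsion sheaf $\Tcal$ to a complex isomorphic to $\Tcal[-1]$. It therefore takes $g$ to a minimal class in $\Ext^1(\Rcal,\Vcal^\vee)$, with middle term isomorphic to $(\ker g)^\vee\oplus\coker g$. Now apply Theorem \ref{complexes}\ref{part ext}, using the identity $\HN(\Vcal^\vee)(j)=\HN(\Vcal)(k-j)-\deg\Vcal$ and the same identity for $\ker g$.
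\end{proof}

\subsection{General maps of coherent sheaves and complexes}$ $

\begin{lemma}\label{torsion}
A general map $h:\Scal\to\Tcal$ of torsion sheaves has kernel $\Scal\ominus\Tcal$ and cokernel $\Tcal\ominus\Scal$.
\end{lemma}

\begin{proof}
We use two classical facts. By the theorem of Green and Klein \cite{Kle}, there is a short exact sequence of finite length modules of types $\nu,\alpha,\gamma$ over a discrete valuation ring if and only if the Littlewood-Richardson coefficient $c^\alpha_{\gamma\nu}=c^\alpha_{\nu\gamma}$ is nonzero. For $\gamma\subset\alpha$, the partitions $\nu$ with $c^\alpha_{\gamma\nu}\neq0$ have a greatest element in the dominance order, whose conjugate lists the column lengths of $\alpha/\gamma$; see \cite[Proposition 3.1]{McN}.

We may assume that $\Scal$ and $\Tcal$ are supported at one point $x$, with types $\alpha$ and $\beta$. The image of any map has type contained in $\gamma=\alpha\cap\beta$. The greatest elements for $\alpha/\gamma$ and $\beta/\gamma$ are the types of $\Scal\ominus\Tcal$ and $\Tcal\ominus\Scal$. So there is a map $h_0$ whose image has type $\gamma$ and whose kernel and cokernel are as claimed.

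For $j\geq1$, the total length of the cohomology of $A\otimes^{L}\Ocal_{jx}$ defines a mass on $D(X)$. Its value on a sheaf of type $\nu$ at $x$ is $2(\nu'_1+\dots+\nu'_j)$. By Proposition \ref{minimal}, a general $h$ minimizes $|h|$ for all these masses with $j\leq\max(\alpha_1,\beta_1)$. The largest $j$ shows that the image of $h$ has maximal length, and so has type $\gamma$. Hence the types of $\ker h$ and $\coker h$ are dominated by those for $h_0$. Conjugation reverses dominance, so each of our masses is at least as large on $\ker h$ and $\coker h$ as on $\ker h_0$ and $\coker h_0$. By the choice of $h$ all these inequalities are equalities, and the types agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexes}\ref{part coh}]
The map $f$ has components $f_0:\Ecal\to\Fcal$, $h:\Scal\to\Tcal$ and $g:\Ecal\to\Tcal$. A general $f$ is minimal, with $f_0$ as in Theorem \ref{main}(1) and $h$ as in Lemma \ref{torsion}. The snake lemma gives
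\[0\to\ker h\to\ker f\to\ker f_0\stackrel\partial\longrightarrow\coker h\to\coker f\to\coker f_0\to0,\]
where $\partial$ is induced by $g$. Thus $(\ker f)_\tors=\ker h$, and
\[\HN(\ker f)=\deg\ker h+\HN(\ker\partial),\qquad\HN(\coker f)=\deg\coker\partial+\HN(\coker f_0).\]
In particular $|f|_\lambda=\deg\ker h+|\partial|_\lambda+m_\lambda(\coker f_0)$. Since $\ker f_0$ is saturated in $\Ecal$, every map $\ker f_0\to\coker h$ is induced by some $g$. Varying $g$ with $f_0$ and $h$ fixed, we see that $\partial$ must be minimal. The formulas now follow from Corollary \ref{modification}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexes}\ref{part cone}]
After splitting $A$ and $B$ into their shifted cohomology sheaves, we have
\[\Hom(A,B)=\bigoplus_i\Hom(\Hcal^i(A),\Hcal^i(B))\oplus\bigoplus_i\Ext^1(\Hcal^{i+1}(A),\Hcal^i(B)).\]
Write $f^i$ and $e^i$ for the components of $f$. A general $f$ is minimal, with each $f^i$ as in part \ref{part coh}. The long exact sequence of the cone gives extensions
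\[0\to\coker f^i\to\Hcal^i(\Cone f)\to\ker f^{i+1}\to0.\]
Up to sign, the class $\bar e^i$ of this extension is the image of $e^i$ under
\[\Ext^1(\Hcal^{i+1}(A),\Hcal^i(B))\longrightarrow\Ext^1(\ker f^{i+1},\coker f^i).\]
Indeed, let $\iota:(\ker f^{i+1})[-i-1]\to A$ be the natural morphism. Then $\Hcal^i(\Cone(f\iota))$ is the extension of $\ker f^{i+1}$ by $\Hcal^i(B)$ given by the restriction of $e^i$, and its map to $\Hcal^i(\Cone f)$ exhibits the latter as the pushout to $\coker f^i$.

The displayed map of $\Ext^1$ groups is surjective, because $\Ext^2$ vanishes. So with the $f^i$ fixed, the classes $\bar e^i$ can be prescribed arbitrarily and independently. As $|f|_\lambda=\sum_i|\bar e^i|_\lambda$ and $f$ is minimal, each $\bar e^i$ is minimal. We conclude by part \ref{part ext}.
\end{proof}

\end{document}
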